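\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{Th}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\newtheorem{Rem}{Remark}

\def\E{\mathbb E}
\def\P{\mathbb P}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\K{\mathbb K}
\def\H{\mathbb H}
\def\Re{\mathop{\rm Re}\nolimits}
\def\Im{\mathop{\rm Im}\nolimits}
\def\eqlaw{\stackrel{\mathcal L}{=}}
\def\QED{\hfill$\blacksquare$\medskip}
\newcommand{\pf}[1]{\noindent{\sc #1.}\ }

\begin{document}

\begin{center}
{\LARGE\bf Tails, moments and densities\\[2mm] for large P\'olya urns}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
A balanced two-color P\'olya urn is large when the ratio $\sigma$ of the eigenvalues of its replacement matrix satisfies $1/2<\sigma<1$. Its fluctuations are then governed by a non-Gaussian random variable, $W^{DT}$ in discrete time and $W^{CT}$ in continuous time. Chauvin, Mailler and Pouyanne proved that $\E|W^{CT}|^p\le C^p\,p!\log^pp$ and that $W^{DT}$ has a continuous density. For every non triangular large urn and every initial composition, we give asymptotic equivalents, with explicit constants, of the moments of both variables and of their densities at $\pm\infty$. This answers a question of Chauvin, Pouyanne and Sahnoun.

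For irreducible balanced urns with any number of colors, and for any large eigenvalue, real or not, we prove that $\log\P(|W^{CT}|>x)\sim-\rho x$ and $\log\P(|W^{DT}|>x)\sim-(1-\sigma)(\sigma^\sigma\rho x)^{1/(1-\sigma)}$, where $\rho\in(0,\infty)$ does not depend on the initial composition. In particular the Laplace transform of $W^{CT}$ converges near the origin, a problem left open by Mailler. We also show that the density of $W^{DT}$ extends to an entire function.

\tableofcontents

\section{Introduction}

Take an urn filled with finitely many red and black balls. At each step, one ball is sampled uniformly and returned. If it is red, $a$ red and $b$ black balls are added; if it is black, $c$ red and $d$ black balls are added. Suppose that the urn is balanced, $a+b=c+d=S$, and non triangular, $bc\ne0$. The replacement matrix
$$R=\begin{pmatrix}a&b\\c&d\end{pmatrix}$$
has eigenvalues $S$ and $m=a-c=d-b$. Their ratio $\sigma=m/S$ decides how the composition vector $U^{DT}(n)$ fluctuates around its drift \cite{AK,Jan,Pou}. For $\sigma\le1/2$ the fluctuations are Gaussian. For $1/2<\sigma<1$ the urn is called \emph{large}, and almost surely
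$$U^{DT}(n)=nv_1+n^\sigma W^{DT}v_2+o(n^\sigma),$$
where $v_1,v_2$ are deterministic vectors and $W^{DT}$ is a martingale limit. Running the urn with exponential clocks gives a branching process and a second limit, $W^{CT}$. With more colors, every eigenvalue whose real part lies between $S/2$ and $S$ gives such a pair of variables, which may be complex.

\medskip
Let us review what is known about these laws. For two colors, Chauvin, Pouyanne and Sahnoun \cite{CPS} expressed the Fourier transform of $W^{CT}$ through the inverse of an abelian integral. They proved that $W^{CT}$ has a density and asked for its precise asymptotics at infinity. Chauvin, Mailler and Pouyanne \cite{CMP} characterized both laws by smoothing systems. They deduced that $W^{DT}$ has a bounded continuous density, and that
\begin{equation}\label{old}
\E|W^{CT}|^p\le C^p\,p!\,\log^pp\qquad(p\ge2),
\end{equation}
so that both laws are moment-determined. Kuba and Sulzbach \cite{KS} then proved that $W^{DT}$ is sub-Gaussian, and Leckey \cite{Lec} that its density belongs to the Schwartz class. Mailler \cite{Mai} extended moment determinacy and the existence of densities to any number of colors. She recorded as an open problem whether the Laplace transform of $W^{CT}$ converges near $0$. For the particular urn attached to multiway search trees, this convergence had been obtained by Chauvin, Liu and Pouyanne \cite{CLP}.

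The closest sharp results concern the superdiffusive elephant random walk, which is a symmetric two-color urn with \emph{random} replacements and $S=1$. Building on \cite{GLR}, Gu\'erin, Laulin, Raschel and Simon \cite{GLRS} found equivalents for the moments and the density of its limit. Their theorems do not cover the urns considered here, but they are the model for our Theorem~\ref{th:exact}.

One statement in the literature has to be corrected. It is asserted in \cite{CPS}, and repeated in the arXiv version of \cite{CMP}, that the Laplace series of $W^{CT}$ has radius of convergence zero. The radius is in fact positive, by the short martingale estimate of Lemma~\ref{lem:upper}, and Theorem~\ref{th:laplace} gives its value.

\medskip
Our main result, Theorem~\ref{th:exact}, concerns two colors. It gives explicit constants $\rho_\pm,C_\pm,\gamma_\pm$ such that the density of $W^{CT}$ satisfies
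$$f^{CT}(\pm x)\sim C_\pm\rho_\pm(\rho_\pm x)^{\gamma_\pm-1}e^{-\rho_\pm x}\qquad(x\to+\infty),$$
together with an equivalent for the density of $W^{DT}$. As a consequence (Corollary~\ref{cor:moments}), the bound \eqref{old} is replaced by
$$\E|W^{CT}|^p\sim p!\,\big(C_+p^{\gamma_+-1}\rho_+^{-p}+C_-p^{\gamma_--1}\rho_-^{-p}\big).$$

After the definitions of Section~\ref{sec:model}, we first treat an arbitrary number of colors. Section~\ref{sec:tails} gives the logarithmic asymptotics of tails and moments (Theorem~\ref{th:general}) and answers Mailler's question. In this generality we obtain neither a closed form for the rate nor the subexponential factors. Section~\ref{sec:densities} shows that the Fourier transform of $W^{DT}$ decays like $\exp(-c_1|z|^{1/\sigma})$, with an optimal exponent, so that the density is entire (Theorem~\ref{th:entire}).

The next two sections deal with two colors. In Section~\ref{sec:laplace} we continue the Laplace transform of $W^{CT}$ to a doubly slit plane. The differential system used there, and the idea of solving it by inverting a conformal map, come from \cite{CPS}. Schwarz--Christoffel maps were used for urns by Flajolet, Gabarr\'o and Pekari \cite{FGP}, and recently for the elephant random walk by Gonz\'alez Rangel \cite{Gon}. In Section~\ref{sec:exact} we write both densities as contour integrals of this one function, and evaluate them in the manner of singularity analysis \cite{FO}. This replaces the Tauberian step of \cite{GLRS}. Classical tools are gathered in the Appendix.

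\section{Large P\'olya urns: definitions and asymptotics}\label{sec:model}

\subsection{Notations and limit variables}

The urn has $q\ge2$ colors and an integer replacement matrix $R=(r_{jk})$: when color $j$ is drawn, $r_{jk}$ balls of color $k$ are added, for every $k$. The initial composition is a nonzero vector $\nu\in\mathbb N^q$, with $|\nu|=\sum_j\nu_j$ balls. As in \cite{Mai}, we assume that
\begin{enumerate}
\item[(B)] all rows of $R$ have the same sum $S\ge1$;
\item[(I)] $r_{jk}\ge0$ for $j\ne k$, and $R$ is irreducible;
\item[(T)] $g_j:=\max(1,-r_{jj})$ divides $\nu_j$ and all entries of the $j$-th column of $R$.
\end{enumerate}
Condition (T) is automatic when the entries are nonnegative. It also holds for the urns of multiway search trees. It allows us to group the balls of color $j$ into \emph{packets} of $g_j$ balls. In continuous time, each packet of color $j$ waits for an independent exponential time of rate $g_j$, and then triggers the replacement rule of color $j$. This defines a branching process $U^{CT}(t)$, whose jump chain is the discrete time urn $U^{DT}(n)$.

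Fix an eigenvalue $\lambda$ of $R$ and a vector $u\neq0$ such that
$$Ru=\lambda u,\qquad \sigma:=\frac{\Re\lambda}{S}\in\Big(\frac12,1\Big).$$
If $\lambda$ is real, we take $u$ real and set $\K=\R$; otherwise $\K=\C$. Write $u(x)=\sum_ju_jx_j$ and
$$\theta=|\nu|/S .$$
Let $(\pi_j)$ be the positive left eigenvector of $R$ for the eigenvalue $S$, normalized by $\sum_j\pi_j=1$. Note that $\sum_j\pi_ju_j=0$. The following facts are known; see \cite{Jan} (with Remark~4.2 there for condition (T)), \cite{Pou} and \cite[Section 2]{Mai}. Almost surely,
\begin{equation}\label{lln}
U^{DT}_j(n)/n\longrightarrow S\pi_j\qquad(1\le j\le q).
\end{equation}
Moreover, the $\K$-valued limits
$$W^{DT}=\lim_{n\to\infty}n^{-\lambda/S}u\big(U^{DT}(n)\big),\qquad W^{CT}=\lim_{t\to\infty}e^{-\lambda t}u\big(U^{CT}(t)\big)$$
exist almost surely and in every $L^p$, and $\E W^{CT}=u(\nu)$. The variables attached in \cite{Mai} to Jordan blocks are of this form, up to deterministic factors. When the urn starts from one packet of color $j$, we denote the two limits by $X_j^{DT}$ and $X_j^{CT}$.

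\subsection{Connection and decomposition properties}

By (B), the number $n(t)$ of drawings up to time $t$ is a pure birth process with rates $S(\theta+k)$, independent of the chain $U^{DT}$. Thus
\begin{equation}\label{negbin}
\P\big(n(t)=k\big)=\frac{\Gamma(\theta+k)}{k!\,\Gamma(\theta)}\,e^{-|\nu|t}\big(1-e^{-St}\big)^k .
\end{equation}
The limit $\xi=\lim e^{-St}n(t)$ is Gamma$(\theta)$-distributed and independent of $W^{DT}$, and almost surely
\begin{equation}\label{connection}
W^{CT}=\xi^{\lambda/S}\,W^{DT}.
\end{equation}
Consequently, for real $p>0$,
\begin{equation}\label{momconn}
\E|W^{CT}|^p=\frac{\Gamma(\theta+\sigma p)}{\Gamma(\theta)}\,\E|W^{DT}|^p .
\end{equation}
When $\lambda$ is real, the same relation holds for the positive parts $W_+$ and for the negative parts $W_-$.

We shall use two decompositions from \cite{CMP,Mai}. In both, $k$ runs over the packets present in the urn, $j(k)$ is the color of the $k$-th packet, and the $X^{(k)}$ are independent copies of the indicated variables. Conditionally on the process up to time $t\geq0$, the branching property gives
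\begin{equation}\label{decCT}
W^{CT}\eqlaw e^{-\lambda t}\sum_kX_{j(k)}^{CT,(k)}.
\end{equation}
Conditionally on $U^{DT}(n)$,
\begin{equation}\label{decDT}
W^{DT}\eqlaw\sum_k\Big(\frac{\xi_k}{\sum_\ell\xi_\ell}\Big)^{\lambda/S}X_{j(k)}^{DT,(k)},
\end{equation}
where the $\xi_k$ are Gamma$(g_{j(k)}/S)$-distributed, independent of each other and of the $X^{(k)}$. To get \eqref{decDT}, restart the urn from $U^{DT}(n)$, which does not change $W^{DT}$, and apply \eqref{connection} to each packet and to the whole urn.

\section{Moments and tails}\label{sec:tails}

\begin{Th}\label{th:general}
There is a constant $\rho\in(0,\infty)$, depending on $R$ and $u$ but not on $\nu$, such that, as $x$ and $p$ tend to $+\infty$,
\begin{enumerate}[(i)]
\item $\displaystyle\log\P\big(|W^{CT}|>x\big)\sim-\rho x$ \ and \ $\displaystyle\|W^{CT}\|_p\sim\frac p{e\rho}$;
\item $\displaystyle\log\P\big(|W^{DT}|>x\big)\sim-(1-\sigma)\big(\sigma^\sigma\rho x\big)^{\frac1{1-\sigma}}$ \ and \ $\displaystyle\|W^{DT}\|_p\sim\frac{(p/e)^{1-\sigma}}{\sigma^\sigma\rho}$.
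\end{enumerate}
When $\lambda$ is real, the same statements hold for the positive parts and for the negative parts, with two constants $\rho_+,\rho_-\in(0,\infty)$ in place of $\rho$.
\end{Th}

\begin{Cor}
The series $\sum_p\E|W^{CT}|^pz^p/p!$ has radius of convergence $\rho$. In particular, the Laplace transform of $W^{CT}$ converges in a neighborhood of the origin.
\end{Cor}

The corollary follows from (i) and Stirling's formula. The theorem rests on two lemmas. The first one shows that exponential moments exist. The second one shows that a lower bound on the tail at a single large point propagates to all larger points.

\begin{Lem}\label{lem:upper}
There is a constant $C$ such that $\|W^{DT}\|_p\le Cp^{1-\sigma}$ and $\|W^{CT}\|_p\le Cp$ for all $p\ge1$.
\end{Lem}

\pf{Proof of Lemma~\ref{lem:upper}}
Set
$$\Pi_n=\prod_{k=0}^{n-1}\Big(1+\frac\lambda{|\nu|+kS}\Big),\qquad M_n=\frac{u(U^{DT}(n))}{\Pi_n}.$$
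The factors do not vanish, and $\Pi_n\sim A\,n^{\lambda/S}$ with $A=\Gamma(\theta)/\Gamma(\theta+\lambda/S)$. Hence $W^{DT}=AM_\infty$. If $J_{n+1}$ is the color of the $(n+1)$-th drawing, then $u(U^{DT})$ increases by $\lambda u_{J_{n+1}}$ at this drawing, so that
\begin{equation}\label{incr}
M_{n+1}-M_n=\frac\lambda{\Pi_{n+1}}\Big(u_{J_{n+1}}-\E\big(u_{J_{n+1}}\,\big|\,\mathcal F_n\big)\Big).
\end{equation}
Thus $(M_n)$ is a martingale with $|M_n-M_{n-1}|\le Cn^{-\sigma}$. Summing these bounds gives $|M_n|\le Cn^{1-\sigma}$. The Azuma--Hoeffding inequality, applied to real and imaginary parts, gives
$$\|M_\infty-M_n\|_p\le C\sqrt p\,\Big(\sum_{k>n}k^{-2\sigma}\Big)^{1/2}\le C'\sqrt p\;n^{1/2-\sigma}.$$
The choice $n=\lceil p\rceil$ proves the first bound. The second one follows from \eqref{momconn}.
\QED

Fix an integer $L$ such that $LS\pi_j>g_j$ for all $j$, and put $K=4LS\max_j\E|X_j^{CT}|$.

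\begin{Lem}\label{lem:lower}
Let $j$ be a color, $\omega\in\K$ with $|\omega|=1$, and $y>K$. Suppose that $\eta:=\P\big(\Re(\omega X_j^{CT})\ge y\big)>0$. Then, for every $\delta>0$ and every initial composition,
$$\limsup_{x\to\infty}\,-\frac1x\log\P\Big(\Re\big(\omega e^{i\delta\Im\lambda}W^{CT}\big)>x\Big)\le e^{S\delta}\;\frac{-L\log(1-e^{-S\delta})-\log\eta}{y-K}.$$
\end{Lem}

\pf{Proof of Lemma~\ref{lem:lower}}
Let $E_N$ be the event that $n(\delta)=LN$ and that $U^{DT}(LN)$ contains at least $N$ packets of color $j$. These two conditions are independent. By \eqref{lln}, the probability of the second one tends to $1$. Hence, by \eqref{negbin},
$$\tfrac1N\log\P(E_N)\longrightarrow L\log(1-e^{-S\delta}).$$
On $E_N$, apply \eqref{decCT} at time $\delta$ and single out $N$ packets of color $j$. With probability $\eta^N$, their variables all satisfy $\Re(\omega X^{(k)})\ge y$. For large $N$ there are at most $2LSN$ other packets. By Markov's inequality, the sum of their variables has modulus at most $KN$ with probability at least $1/2$. Since $\Re\lambda<S$, independence gives
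$$\P\Big(\Re\big(\omega e^{i\delta\Im\lambda}W^{CT}\big)\ge e^{-S\delta}N(y-K)\Big)\ge\tfrac12\,\eta^N\,\P(E_N).$$
It remains to take $N=\lfloor xe^{S\delta}/(y-K)\rfloor+1$.
\QED

\pf{End of the proof of Theorem~\ref{th:general}}
Define
$$\rho=\sup\big\{r\ge0:\ \E e^{r|X_j^{CT}|}<\infty\text{ for all }j\big\}.$$
Lemma~\ref{lem:upper} shows that $\rho>0$. Take $j$ with $u_j\ne0$. Then $\E X_j^{CT}\ne0$, so $X_j^{DT}$ is not almost surely zero, and $X_j^{CT}$ is unbounded by \eqref{connection}. Thus Lemma~\ref{lem:lower} applies with some $\omega$ and $y$, which shows that $\rho<\infty$.

By \eqref{decCT} at $t=0$, we have $\E e^{r|W^{CT}|}<\infty$ for all $r<\rho$. Hence
$$\liminf_{x\to\infty}-\frac1x\log\P\big(|W^{CT}|>x\big)\ge\rho .$$
Conversely, let $0<\varepsilon<1$. Choose a finite set $\Omega$ of unit elements of $\K$ such that $\max_{\omega\in\Omega}\Re(\omega w)\ge(1-\varepsilon)|w|$ on $\K$. By the definition of $\rho$, there are a color $j$ and arbitrarily large $x_0$ such that $\P(|X_j^{CT}|>x_0)\ge e^{-(\rho+\varepsilon)x_0}$. For each such $x_0$, some $\omega\in\Omega$ satisfies
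$$\P\big(\Re(\omega X_j^{CT})\ge(1-\varepsilon)x_0\big)\ge|\Omega|^{-1}e^{-(\rho+\varepsilon)x_0}.$$
Apply Lemma~\ref{lem:lower} with $y=(1-\varepsilon)x_0$, and let $x_0\to\infty$ with $\delta$ fixed. We get
$$\limsup_{x\to\infty}-\frac1x\log\P\big(|W^{CT}|>x\big)\le e^{S\delta}\,\frac{\rho+\varepsilon}{1-\varepsilon}.$$
Letting $\delta,\varepsilon\to0$ proves the first half of (i).

Lemma~\ref{lem:tauber} of the Appendix, applied to $\rho|W^{CT}|$, gives the second half of (i). The moments in (ii) follow from \eqref{momconn} and Stirling's formula. The tail in (ii) follows from Lemma~\ref{lem:tauber} applied to $(1-\sigma)(\sigma^\sigma\rho|W^{DT}|)^{1/(1-\sigma)}$.

When $\lambda$ is real, repeat the argument with the subadditive function $w\mapsto w_+$ instead of $|w|$, and with $\Omega=\{1\}$. To show that $\rho_+<\infty$, use a color with $u_j>0$, which exists because $\sum_j\pi_ju_j=0$. For negative parts, replace $u$ by $-u$.
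\QED

\section{Densities}\label{sec:densities}

For $z\in\K$, let $\varphi(z)=\E\exp\big(i\Re(zW^{DT})\big)$, and let $\varphi_j$ be the same function for $X_j^{DT}$. The method of Liu \cite{Liu}, followed in \cite{CMP,Mai}, extracts polynomial decay of $\varphi$ from the decomposition at the first drawing. We use instead the decomposition after about $|z|^{1/\sigma}$ drawings.

\begin{Th}\label{th:entire}
\begin{enumerate}[(i)]
\item There are $C,c_1>0$ such that $|\varphi(z)|\le C\exp\big(-c_1|z|^{1/\sigma}\big)$ for all $z\in\K$.
\item The exponent $1/\sigma$ cannot be replaced by a larger one.
\item The density of $W^{DT}$ is the restriction of an entire function of order at most $1/(1-\sigma)$, in one variable if $\K=\R$ and in two variables if $\K=\C\simeq\R^2$.
\end{enumerate}
\end{Th}

The only input needed on the $\varphi_j$ is the next lemma. It also follows from the density theorem of \cite{Mai}.

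\begin{Lem}\label{lem:nondeg}
For every initial composition and every $z\in\K\setminus\{0\}$, the variable $\Re(zW^{DT})$ is not constant.
\end{Lem}

\pf{Proof of Lemma~\ref{lem:nondeg}}
Otherwise the martingale $\Re(zAM_n)$, which converges in $L^2$, is constant. Since $\lambda\ne S$, there are colors $j,k$ with $u_j\ne u_k$. By \eqref{lln}, for all large $n$ both colors are present at time $n$ with positive probability. Then \eqref{incr} shows that the nonzero number $zA\lambda(u_j-u_k)/\Pi_{n+1}$ is purely imaginary for all large $n$. If $\lambda$ is real, this is absurd because the number is real. If $\lambda$ is not real, it is absurd because $\Pi_{n+2}/\Pi_{n+1}$ is not real.
\QED

\pf{Proof of Theorem~\ref{th:entire}}
(i) By Lemma~\ref{lem:nondeg}, each $X_j^{DT}$ has a nondegenerate covariance on $\K$. A Taylor expansion then gives $r_0,c_2>0$ such that
\begin{equation}\label{annulus}
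|\varphi_j(z)|\le e^{-c_2}\qquad\text{for all $j$, whenever }r_0/10\le|z|\le r_0 .
\end{equation}
Let $|z|\ge r_0$ and $n=\lceil4(|z|/r_0)^{1/\sigma}\rceil$, so that $n\le5(|z|/r_0)^{1/\sigma}$. Put $\Xi=\sum_\ell\xi_\ell$ in \eqref{decDT}. Conditioning on $U^{DT}(n)$ and on the $\xi_k$ yields
$$|\varphi(z)|\le\E\prod_k\Big|\varphi_{j(k)}\big(z(\xi_k/\Xi)^{\lambda/S}\big)\Big| .$$
Whatever $U^{DT}(n)$ is, $\Xi$ is Gamma$(\theta+n)$-distributed and there are at least $n/\max_jg_j$ packets. The $\xi_k$ are independent, and each lies in $[1,2]$ with probability bounded away from $0$. By the inequalities of Chernoff and Hoeffding, there are $c_3,c_4>0$ such that, outside an event of probability at most $Ce^{-c_3n}$, we have $n/2\le\Xi\le2n$ and at least $c_4n$ of the $\xi_k$ lie in $[1,2]$. For these indices,
$$r_0/10\le|z|(2n)^{-\sigma}\le\big|z(\xi_k/\Xi)^{\lambda/S}\big|\le|z|(4/n)^\sigma\le r_0 .$$
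By \eqref{annulus}, $|\varphi(z)|\le Ce^{-c_3n}+e^{-c_2c_4n}$, which proves (i).

(ii) By Lemma~\ref{lem:upper}, $\Psi(s)=\E\exp(s\Re W^{DT})$ is entire and $|\Psi(s)|\le C\exp(C|s|^{1/\sigma})$. A nonzero entire function with this growth has a finite indicator in every direction \cite[Lecture 8]{Lev}. In the direction of the imaginary axis, this means that $\limsup_{t\to+\infty}t^{-1/\sigma}\log|\varphi(t)|>-\infty$.

(iii) By (i), the Fourier inversion integral converges locally uniformly for complex values $w$ of the coordinates. It is bounded by
$$C\int_\K\exp\big(|z||w|-c_1|z|^{1/\sigma}\big)\,dz\le C'\exp\big(C'|w|^{1/(1-\sigma)}\big).$$
\QED

\section{Two colors: the Laplace transform}\label{sec:laplace}

\subsection{Constants and statement}

From now on, $R$ is the large non triangular two-color matrix of the introduction and $\nu=(\alpha,\beta)$. We take $\lambda=m$ and $u=(b/S,-c/S)$, which is the normalization of \cite{CMP,CPS}. Note that
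$$\theta=\frac{\alpha+\beta}S,\qquad\frac1\sigma=1+\frac{b+c}m\in(1,2),\qquad m<a<2m.$$
Set $\kappa=m(b+c)/S$ and
\begin{equation}\label{zeta}
\zeta_+=\frac b{b+c}\,\frac{\Gamma(\frac am)\,\Gamma(2-\frac1\sigma)}{\Gamma(1-\frac bm)},\qquad
\zeta_-=\frac c{b+c}\,\frac{\Gamma(\frac dm)\,\Gamma(2-\frac1\sigma)}{\Gamma(1-\frac cm)},\qquad
\rho_\pm=\frac1{\kappa\,\zeta_\pm^{\sigma}} .
\end{equation}
Theorem~\ref{th:exact} will show that these $\rho_\pm$ are the constants of Theorem~\ref{th:general}. The initial composition enters through
\begin{equation}\label{gammaC}
\begin{array}{lll}
\gamma_+=\dfrac\alpha a,\quad&C_+=\dfrac{\zeta_+^\theta}{\Gamma(\gamma_+)}\Big(\dfrac m{a\zeta_+}\Big)^{\gamma_+}&\text{if }\alpha\ge1,\\[4mm]
\gamma_+=-\dfrac ma,\quad&C_+=-\dfrac\beta m\,\dfrac{\zeta_+^\theta}{\Gamma(\gamma_+)}\Big(\dfrac m{a\zeta_+}\Big)^{\gamma_+}\quad&\text{if }\alpha=0.
\end{array}
\end{equation}
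In both cases $C_+>0$. Define $\gamma_-$ and $C_-$ by the same formulae, with $(\beta,\alpha,d,\zeta_-)$ in place of $(\alpha,\beta,a,\zeta_+)$. Exchanging the two colors turns $W$ into $-W$ and exchanges the indices $+$ and $-$. It is therefore enough to study the positive side.

\begin{Th}\label{th:laplace}
The function $\Lambda(z)=\E e^{zW^{CT}}$ extends holomorphically from a neighborhood of $0$ to
$$\mathcal D=\C\setminus\big((-\infty,-\rho_-]\cup[\rho_+,+\infty)\big).$$
The extension is bounded outside any neighborhood of $\{\rho_+,-\rho_-\}$. As $z\to\pm\rho_\pm$ in $\mathcal D$,
\begin{equation}\label{sing}
\Lambda(z)=B_\pm+C_\pm\,\Gamma(\gamma_\pm)\Big(1\mp\frac z{\rho_\pm}\Big)^{-\gamma_\pm}\big(1+o(1)\big),
\end{equation}
where $B_\pm$ are constants. In particular, the Laplace series of $W^{CT}$ has radius of convergence $\min(\rho_+,\rho_-)$.
\end{Th}

We first study a conformal map, and then show that $\Lambda$ is a function of its inverse.

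\subsection{A conformal map}

Let $\H$ be the open upper half-plane. With arguments taken in $[0,\pi]$, define on $\overline\H$
$$I(w)=\zeta_++\frac1\sigma\int_0^wv^{c/m}(1+v)^{b/m}\,dv .$$
Let $\Sigma$ be the closed sector $\{re^{i\phi}:\ r\ge0,\ 0\le\phi\le\pi/\sigma\}$.

\begin{Lem}\label{lem:conformal}
\begin{enumerate}[(i)]
\item For $|w|>1$, we have $I(w)=w^{1/\sigma}Q(1/w)$, where
$$Q(x)=\sum_{k\ge0}\binom{b/m}k\frac{x^k}{1-k\sigma}.$$
\item The map $I$ is a homeomorphism from $\overline\H$ onto its image. It sends $[0,+\infty)$ onto $[\zeta_+,+\infty)$ and $(-\infty,-1]$ onto $e^{i\pi/\sigma}[\zeta_-,+\infty)$. The rest of $\Sigma$, including the point $0$, is contained in $I(\H)$.
\end{enumerate}
\end{Lem}

\pf{Proof of Lemma~\ref{lem:conformal}}
(i) The two sides have the same derivative. Letting $w\to+\infty$ and using $1/\sigma<2$, we find that their difference is
$$\zeta_++\frac1\sigma\int_0^\infty v^{c/m}\Big[(1+v)^{b/m}-v^{b/m}-\frac bmv^{b/m-1}\Big]dv .$$
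Put $v=1/t$ and integrate twice by parts. The second term becomes
\begin{align*}
\frac1\sigma\int_0^\infty t^{-1-1/\sigma}\Big[(1+t)^{b/m}-1-\frac bmt\Big]dt
&=-\frac b{b+c}\Big(1-\frac bm\Big)\int_0^\infty t^{1-1/\sigma}(1+t)^{b/m-2}\,dt\\
&=-\frac b{b+c}\Big(1-\frac bm\Big)\frac{\Gamma(2-\frac1\sigma)\Gamma(\frac am)}{\Gamma(2-\frac bm)}=-\zeta_+ .
\end{align*}

(ii) The derivative $I'$ vanishes only at $0$ and $-1$. Its argument lies in $[0,\pi(b+c)/m]$, an interval of length less than $\pi$. So its integral along a nontrivial segment of $\overline\H$ cannot vanish, and $I$ is injective. By (i), $I$ is proper. It is therefore a homeomorphism onto a closed set.

The image of $[0,+\infty)$ is clear. Let $\tilde I$ be the map obtained by exchanging the colors. For $w<-1$, the functions $I(w)$ and $e^{i\pi/\sigma}\tilde I(-1-w)$ have the same derivative. By (i), each is $|w|^{1/\sigma}$ times a power series in $1/w$ near $-\infty$. As $1/\sigma$ is not an integer, their constant difference is zero. This gives the image of $(-\infty,-1]$.

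On $(-1,0)$ the argument of $I'$ is constant, so the image is the open segment between $\zeta_-e^{i\pi/\sigma}$ and $\zeta_+$. This segment lies outside $\Sigma$, because $\pi<\pi/\sigma<2\pi$. Thus $\Sigma'=\Sigma\setminus I(\R)$ is $\Sigma$ deprived of the two half-lines above, and it is star-shaped about $0$. The set $\Sigma'\cap I(\H)=\Sigma'\cap I(\overline\H)$ is both open and closed in $\Sigma'$. By (i), it contains $I(iy)$ for large $y$. Hence it is the whole of $\Sigma'$.
\QED

\subsection{Analytic continuation}

Let $F$ and $G$ be the Laplace transforms of $W^{CT}$ for the initial compositions $(1,0)$ and $(0,1)$. By Lemma~\ref{lem:upper} they are holomorphic near $0$, and $\Lambda=F^\alpha G^\beta$ by \eqref{decCT}.

\begin{Lem}\label{lem:ode}
In a neighborhood of $0$,
$$G^{-m}-F^{-m}=\kappa z\qquad\text{and}\qquad Q(\kappa zF^m)=F^S .$$
\end{Lem}

\pf{Proof of Lemma~\ref{lem:ode}}
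Decomposing at the first splitting time gives the smoothing system of \cite{Jan,CPS,CMP}. It reads $F(z)=\int_0^1(F^{a+1}G^b)(zv^m)\,dv$ and $G(z)=\int_0^1(F^cG^{d+1})(zv^m)\,dv$. Comparing Taylor coefficients, we get
$$F+mzF'=F^{a+1}G^b,\qquad G+mzG'=F^cG^{d+1}.$$
Since $a-m=c$ and $d-m=b$, this can be written
\begin{equation}\label{ode}
z(F^{-m})'=F^{-m}-F^cG^b,\qquad z(G^{-m})'=G^{-m}-F^cG^b .
\end{equation}
So $D=G^{-m}-F^{-m}$ satisfies $zD'=D$. Moreover $D'(0)=m(F'(0)-G'(0))=\kappa$, whence the first identity.

For small $z>0$, set $w=F^{-m}/(\kappa z)$. Then $1+w=G^{-m}/(\kappa z)$, and $w'=-F^cG^b/(\kappa z^2)$ by \eqref{ode}. Therefore
$$\frac d{dz}I(w)=-\frac\kappa\sigma(\kappa z)^{-1-1/\sigma}=\frac d{dz}(\kappa z)^{-1/\sigma}.$$
By Lemma~\ref{lem:conformal}(i), the constant $I(w)-(\kappa z)^{-1/\sigma}$ equals $(\kappa z)^{-1/\sigma}\big(F^{-S}Q(\kappa zF^m)-1\big)$. The last factor is holomorphic at $0$ and $1/\sigma$ is not an integer, so this constant is zero.
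\QED

\pf{End of the proof of Theorem~\ref{th:laplace}}
Let $z\ne0$ lie in the closed lower half-plane, with $\arg z\in[-\pi,0]$. Then $(\kappa z)^{-1/\sigma}\in\Sigma$, and Lemma~\ref{lem:conformal} allows us to define
$$w(z)=I^{-1}\big((\kappa z)^{-1/\sigma}\big)\in\overline\H .$$
This function is continuous, and holomorphic for $\Im z<0$. It takes the value $0$ only at $\rho_+$, and the value $-1$ only at $-\rho_-$.

For $z=-it$ with $t>0$ small, the point $F(z)^{-m}/(\kappa z)$ belongs to $\H$. By Lemmas~\ref{lem:conformal}(i) and~\ref{lem:ode}, its image under $I$ is $(\kappa z)^{-1/\sigma}$, so this point is $w(z)$. Since $F$ and $G$ are close to $1$ there, we obtain
\begin{equation}\label{formula}
\Lambda(z)=(\kappa z)^{-\frac{\alpha+\beta}m}\;w(z)^{-\frac\alpha m}\,\big(1+w(z)\big)^{-\frac\beta m}.
\end{equation}
The right-hand side continues $\Lambda$ to the lower half-plane. It is real on $(0,\rho_+)$, where $w>0$, and on $(-\rho_-,0)$, where $w<-1$. Schwarz reflection extends it to $\mathcal D$. As $z\to\infty$ in the lower half-plane, $w(z)$ tends to $I^{-1}(0)\in\H$. The boundedness assertion follows.

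Now let $\epsilon=1-z/\rho_+$ tend to $0$, with $\Im z\le0$. Then $w=w(z)\to0$, and
$$\frac Sa\,w^{a/m}\sim I(w)-\zeta_+=\zeta_+\big((1-\epsilon)^{-1/\sigma}-1\big)\sim\frac{\zeta_+}\sigma\,\epsilon .$$
The arguments of $w^{a/m}$ and $\epsilon$ lie in $[0,\pi a/m]$ and $[0,\pi]$ respectively, with $a/m<2$. Their difference therefore tends to $0$, and
$$w\sim\Big(\frac{a\zeta_+}m\,\epsilon\Big)^{m/a}.$$
The first factor in \eqref{formula} is $\zeta_+^\theta(1+O(\epsilon))$. If $\alpha\ge1$, we get $\Lambda(z)\sim\zeta_+^\theta w^{-\alpha/m}$, which is \eqref{sing} with $B_+=0$. If $\alpha=0$, we get
$$\Lambda(z)=\zeta_+^\theta\Big(1-\frac\beta m\,w+O(w^2)+O(\epsilon)\Big).$$
Here $\epsilon=o(w)$ because $m<a$, so this is \eqref{sing} with $B_+=\zeta_+^\theta$. The case $\Im z>0$ follows by conjugation, and the expansion at $-\rho_-$ by exchanging the colors.
\QED

\section{Two colors: exact asymptotics}\label{sec:exact}

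Denote by $f^{DT}$ and $f^{CT}$ the densities of $W^{DT}$ and $W^{CT}$, in their versions which are continuous outside the origin.

\begin{Th}\label{th:exact}
Consider a large non triangular balanced two-color urn, with any initial composition $(\alpha,\beta)\ne(0,0)$. Let $\rho_\pm,\gamma_\pm,C_\pm$ be given by \eqref{zeta} and \eqref{gammaC}. As $x\to+\infty$,
\begin{enumerate}[(i)]
\item $\displaystyle f^{CT}(\pm x)\sim C_\pm\,\rho_\pm\,(\rho_\pm x)^{\gamma_\pm-1}\,e^{-\rho_\pm x}$;
\item with $t_\pm=(\sigma\rho_\pm x)^{\frac1{1-\sigma}}$,
$$f^{DT}(\pm x)\sim\frac{C_\pm\,\rho_\pm\,\Gamma(\theta)\,\sigma^{1-\gamma_\pm}}{\sqrt{2\pi(1-\sigma)}}\;t_\pm^{\,\gamma_\pm-\theta+\sigma-\frac12}\,\exp\Big(-\frac{1-\sigma}\sigma\,t_\pm\Big).$$
\end{enumerate}
\end{Th}

\begin{Cor}\label{cor:moments}
As the real number $p$ tends to $+\infty$,
$$\E\big(W^{CT}_\pm\big)^p\sim C_\pm\,\frac{\Gamma(p+\gamma_\pm)}{\rho_\pm^{\,p}},\qquad
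\E\big(W^{DT}_\pm\big)^p\sim C_\pm\,\frac{\Gamma(\theta)\,\Gamma(p+\gamma_\pm)}{\Gamma(\theta+\sigma p)\,\rho_\pm^{\,p}} .$$
\end{Cor}

The corollary is obtained by integrating (i) against $x^p$ and applying \eqref{momconn}. The two parts of the theorem are proved together, by means of the kernels
$$\mathcal K^{CT}(z)=e^{-z},\qquad\mathcal K^{DT}(z)=\Gamma(\theta)\sum_{k\ge0}\frac{(-z)^k}{k!\,\Gamma(\theta-\sigma-\sigma k)}.$$
The second one is a Wright function; its properties are recalled in the Appendix. Below, $(W,f,\mathcal K)$ stands for either the $CT$ or the $DT$ triple.

Put $\vartheta=(1-\sigma)\pi/4$. For real $r$, let $\mathcal C_r$ be the contour formed by the two half-lines $r+e^{\mp i\vartheta}[0,+\infty)$, oriented upwards. Both kernels are entire and decay at least exponentially in the sector $|\arg z|\le\vartheta$, which contains $\mathcal C_r$ when $r>0$.

\begin{Lem}\label{lem:repr}
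For all $x>0$ and $0<r<\rho_+$,
\begin{equation}\label{repr}
f(x)=\frac1{2\pi i}\int_{\mathcal C_r}\mathcal K(zx)\,\Lambda(z)\,dz .
\end{equation}
\end{Lem}

\pf{Proof of Lemma~\ref{lem:repr}}
Call $\tilde f(x)$ the right-hand side. It is continuous in $x>0$ and, by Cauchy's theorem, independent of $r$. Take $r$ so small that $\E e^{2r|W^{CT}|}<\infty$. For $p>0$ and $y\in\R$, we have the absolutely convergent representation
$$y_+^p=\frac{\Gamma(p+1)}{2\pi i}\int_{r-i\infty}^{r+i\infty}e^{zy}z^{-p-1}\,dz .$$
Substitute $y=W^{CT}$ and take expectations. By Theorem~\ref{th:laplace}, the vertical line can then be bent into $\mathcal C_r$. Together with \eqref{momconn}, this gives in both cases
$$\E W_+^p=\frac{k(p)}{2\pi i}\int_{\mathcal C_r}\Lambda(z)z^{-p-1}\,dz,\qquad k^{CT}(p)=\Gamma(p+1),\quad k^{DT}(p)=\frac{\Gamma(\theta)\Gamma(p+1)}{\Gamma(\theta+\sigma p)}.$$
For $z\ne0$ with $|\arg z|\le\vartheta$, we have
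\begin{equation}\label{mellin}
\int_0^\infty x^p\mathcal K(zx)\,dx=k(p)z^{-p-1},\qquad\int_0^\infty x^p|\mathcal K(zx)|\,dx\le C_p|z|^{-p-1}.
\end{equation}
This is clear for $\mathcal K^{CT}$, and is checked in the Appendix for $\mathcal K^{DT}$. Fubini's theorem now gives $\int_0^\infty x^p\tilde f(x)\,dx=\E W_+^p$ for all real $p>0$, with absolute convergence. By analytic continuation in $p$ and uniqueness of the Mellin transform, $\tilde f$ is a density of $W$ on $(0,+\infty)$.
\QED

\pf{End of the proof of Theorem~\ref{th:exact}}
We treat the positive side and omit the index $+$. Put $N=\rho x$ in continuous time and $N=t/\sigma$ in discrete time, and assume $N\ge2$. The integral of $\mathcal K(zx)$ along $\mathcal C_r$ vanishes, so we may replace $\Lambda$ by $\Lambda-B$ in \eqref{repr}. Choose $r=\rho(1-1/N)$, and write $z=\rho v$ with $v=1+s/N$ and $s\in\mathcal C_{-1}$. Then
\begin{equation}\label{scaled}
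\frac{f(x)}{\rho\,N^{\gamma-1}\,\mathcal K(\rho x)}=\frac1{2\pi i}\int_{\mathcal C_{-1}}\frac{\mathcal K(\rho xv)}{\mathcal K(\rho x)}\cdot\frac{\Lambda(\rho v)-B}{N^\gamma}\,ds .
\end{equation}
On this contour, $|v|\ge1/2$, $|\arg v|\le\vartheta$, and $s$ stays away from $0$.

By Theorem~\ref{th:laplace}, the second factor in the integral tends to $C\,\Gamma(\gamma)(-s)^{-\gamma}$ as $x\to\infty$. The same theorem gives $\Lambda(\rho v)-B=O\big(|1-v|^{-\gamma}(1+|v|)^{|\gamma|}\big)$ on the contour. So this factor is bounded by a polynomial in $|s|$, uniformly in $N$.

In continuous time, the first factor is $e^{-s}$. In discrete time, Wright's estimate \eqref{wright} shows that it equals, uniformly in $s$,
$$\big(1+o(1)\big)\,v^{\frac{\sigma-\theta+1/2}{1-\sigma}}\,e^{-h_N(s)},\qquad h_N(s)=(1-\sigma)N\big(v^{\frac1{1-\sigma}}-1\big).$$
For fixed $s$, this tends to $e^{-s}$. To dominate it, note first that $h_N(-1)\ge-1$. Next, along $s=-1+ye^{\pm i\vartheta}$, the derivative of $h_N$ with respect to $y$ is $e^{\pm i\vartheta}v^{\sigma/(1-\sigma)}$. Its modulus is at least $2^{-\sigma/(1-\sigma)}$, and its argument is at most $\vartheta/(1-\sigma)=\pi/4$ in absolute value. Hence $\Re h_N(s)\ge-1+c_5y$, with $c_5>0$ independent of $N$.

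Dominated convergence thus applies to \eqref{scaled} in both cases. By Hankel's formula, the limit is
$$\frac{C\,\Gamma(\gamma)}{2\pi i}\int_{\mathcal C_{-1}}e^{-s}(-s)^{-\gamma}\,ds=C .$$
We have proved that $f(x)\sim C\rho N^{\gamma-1}\mathcal K(\rho x)$. This is (i) in continuous time. In discrete time it becomes (ii) once \eqref{wright} is inserted.
\QED

\begin{Rem}
By the reflection formula, $\zeta_+/\zeta_-=\sin(\pi b/m)/\sin(\pi c/m)$. Since $b+c<m$, it follows that $\rho_+<\rho_-$ if and only if $b>c$. So when $b\ne c$, the heavier tail is on the same side for all initial compositions. For example, $(a,b,c,d)=(6,1,2,5)$ gives $\rho_+\approx0.630$ and $\rho_-\approx0.517$. For the elephant random walk, which is symmetric, the two tails have the same exponential rate \cite{GLRS}.
\end{Rem}

\section{Appendix: two classical tools}

\subsection{Tails and moments on the logarithmic scale}

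The following lemma is a Tauberian theorem of exponential type, in the sense of Kasahara \cite{Kas}. We include its short proof.

\begin{Lem}\label{lem:tauber}
Let $T$ be a nonnegative random variable. Then $\log\P(T>x)\sim-x$ as $x\to\infty$ if and only if $\|T\|_p\sim p/e$ as the real number $p$ tends to $\infty$.
\end{Lem}

\pf{Proof}
If the tail estimate holds, $\P(T>x)$ lies between constant multiples of $e^{-(1+\varepsilon)x}$ and $e^{-(1-\varepsilon)x}$. The moment estimate follows from $\E T^p=\int_0^\infty px^{p-1}\P(T>x)\,dx$ and Stirling's formula.

Conversely, suppose that $\E T^p=(p/e)^pe^{o(p)}$. Markov's inequality with $p=x$ gives $\P(T>x)\le e^{-x+o(x)}$. For $0<\varepsilon<1$,
\begin{align*}
\E\big[T^p;\,T>(1+\varepsilon)p\big]&\le\big((1+\varepsilon)p\big)^{-\varepsilon p}\,\E T^{(1+\varepsilon)p}=(p/e)^p\,e^{p(\log(1+\varepsilon)-\varepsilon)+o(p)},\\
\E\big[T^p;\,T\le(1-\varepsilon)p\big]&\le\big((1-\varepsilon)p\big)^{\varepsilon p}\,\E T^{(1-\varepsilon)p}=(p/e)^p\,e^{p(\log(1-\varepsilon)+\varepsilon)+o(p)}.
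\end{align*}
Both terms are negligible compared with $\E T^p$. Hence
$$\big((1+\varepsilon)p\big)^p\,\P\big(T>(1-\varepsilon)p\big)\ge(p/e)^pe^{o(p)},$$
and letting $\varepsilon\to0$ gives the lower bound on the tail.
\QED

\subsection{The Wright kernel}

In Wright's notation, $\mathcal K^{DT}(z)=\Gamma(\theta)\,\phi(-\sigma,\theta-\sigma;-z)$. Wright's asymptotic theorem \cite{Wri} (see also \cite{GLM}) states that
\begin{equation}\label{wright}
\mathcal K^{DT}(z)\sim\frac{\Gamma(\theta)}{\sqrt{2\pi(1-\sigma)}}\;\tau^{\sigma-\theta+\frac12}\exp\Big(-\frac{1-\sigma}\sigma\,\tau\Big),\qquad\tau=(\sigma z)^{\frac1{1-\sigma}},
\end{equation}
as $z\to\infty$, uniformly in closed subsectors of $|\arg z|<\frac32\pi(1-\sigma)$. This range contains the sector $|\arg z|\le\vartheta$.

It remains to check \eqref{mellin}. Choose $\psi\in(\pi/2,\pi)$ with $\sigma\psi+\vartheta<\pi/2$, which is possible since $\vartheta=(1-\sigma)\pi/4$. Let $\mathcal H$ be the Hankel contour made of the rays $\arg s=\pm\psi$, $|s|\ge1$, joined by the arc of the unit circle through $1$. Applying Hankel's formula term by term gives
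$$\mathcal K^{DT}(z)=\frac{\Gamma(\theta)}{2\pi i}\int_{\mathcal H}e^{s-zs^\sigma}s^{\sigma-\theta}\,ds .$$
For $s\in\mathcal H$ and $|\arg z|\le\vartheta$, we have $\Re(zs^\sigma)\ge|z|\cos(\sigma\psi+\vartheta)$. This proves the bound in \eqref{mellin} and justifies Fubini's theorem, which yields
$$\int_0^\infty x^p\,\mathcal K^{DT}(zx)\,dx=\frac{\Gamma(\theta)\Gamma(p+1)}{z^{p+1}}\cdot\frac1{2\pi i}\int_{\mathcal H}e^ss^{-\theta-\sigma p}\,ds=\frac{k^{DT}(p)}{z^{p+1}} .$$

\end{document}
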